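\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\DD}{\mathscr{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Kb}{\operatorname{K^b}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\bsm}{\left[\begin{smallmatrix}}
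\newcommand{\esm}{\end{smallmatrix}\right]}
\numberwithin{equation}{section}

\begin{document}

\title{Extriangulated structures with prescribed almost split sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\DD$ be a Krull--Schmidt category over a perfect field whose residue division algebras are finite dimensional. We characterize, in terms of the additive structure alone, the sets of complexes in $\DD$ that occur as the set of almost split sequences of an extriangulated structure. Neither Hom-finiteness nor any condition on the infinite radical is needed, and the construction works for $n$-exangulated structures as well. It follows that every $\tau$-category of this kind is extriangulated, with the expected projective and injective objects. We also exhibit $\tau$-categories for which this conclusion fails, and these show that none of the hypotheses can be dropped. Together, the two results settle a problem of Iyama, Nakaoka and Palu. The main tool is a criterion that builds an $n$-exangulated structure from a duality between categories of functors.
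\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two ways to carry Auslander--Reiten theory beyond module categories. The first starts from a category equipped with extensions. Its natural setting is that of the extriangulated categories of Nakaoka and Palu \cite{NP}, where the theory was developed by Iyama, Nakaoka and Palu \cite{INP}. The second uses nothing but the additive structure, and takes the exactness properties of an almost split sequence as a definition. This leads to Iyama's $\tau$-categories \cite{I} and to Liu's theory for arbitrary Krull--Schmidt categories \cite{Liu}.

The passage from the first theory to the second is well understood. An almost split sequence of an extriangulated category is almost split in the additive sense, and under mild assumptions the stable category is a $\tau$-category \cite[Theorem 0.3]{INP}. This paper is about the opposite direction, in which the extensions have to be created. Iyama, Nakaoka and Palu ask in \cite[Problem 8.7]{INP} whether every $\tau$-category can be made extriangulated in such a way that its $\tau$-projective and $\tau$-injective objects become the projective and the injective ones. We answer this question as follows.

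\begin{theorem}[Corollary~\ref{tau} and Example~\ref{examples}]\label{intro1}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $k$ be a perfect field, and $\DD$ a $k$-linear $\tau$-category such that $\End_\DD(X)/\rad\End_\DD(X)$ is finite dimensional for each indecomposable object $X$. Then $\DD$ has an extriangulated structure whose almost split sequences, projective objects and injective objects are the $\tau$-sequences, the $\tau$-projective objects and the $\tau$-injective objects respectively.
\item The answer is negative in general. For an odd prime $p$, the $\tau$-category $\proj(\mathbb{Z}/p^2)$ has no non-zero $\tau$-projective object, while its only extriangulated structure is the split one. There are Hom-finite examples of the same kind over imperfect fields, and $\mathbb{C}$-linear ones with an infinite dimensional residue field.
\end{enumerate}
\end{theorem}

Part (1) was known when $\DD$ is strict, that is, when the $\tau$-sequences are kernel--cokernel pairs \cite[Theorem 8.3]{INP}. In that case the structure is exact and is supplied by Enomoto's classification \cite{E1}. Moreover, \cite[Theorem 8.2]{INP} produces one extriangulated $\tau$-category for each locally finite symmetrizable $\tau$-quiver. At the other extreme, the results of Amiot \cite{A} and Hanihara \cite{H} give triangulated structures on categories of projective modules over suitable self-injective algebras.

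We deduce (1) from a statement about arbitrary Krull--Schmidt categories. Call a complex $A\xrightarrow{x}B\xrightarrow{y}C$ a \emph{mesh} if $x$ is left almost split and a weak kernel of $y$, and $y$ is right almost split and a weak cokernel of $x$. Write $D_X=\End_\DD(X)/\rad\End_\DD(X)$.

\begin{theorem}[Theorem~\ref{main} and Corollary~\ref{iff}]\label{intro2}
Let $k$ be a perfect field, and $\DD$ a $k$-linear Krull--Schmidt category with $\dim_kD_X<\infty$ for each indecomposable $X$. For a set $\MM$ of pairwise non-isomorphic three-term complexes, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item Up to isomorphism, $\MM$ is the set of almost split sequences of a $k$-linear extriangulated structure on $\DD$.
\item Each member $A\to B\to C$ of $\MM$ is a mesh with $D_A\simeq D_C$ as $k$-algebras, and distinct members have non-isomorphic left ends and non-isomorphic right ends.
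\end{enumerate}
\end{theorem}

For meshes with $B\neq0$, the remaining requirements in (2) hold automatically. So, over such a base, the additive Auslander--Reiten theory of \cite{Liu} is a special case of the extriangulated one. We prove (2)$\Rightarrow$(1) for meshes with $n+2$ terms and the $n$-exangulated categories of Herschend, Liu and Nakaoka \cite{HLN}. As a by-product, the bijection $C\mapsto A$ between the ends of meshes is induced by equivalences of suitable quotient categories (Corollary~\ref{functorial}).

The known classifications by Serre subcategories \cite{E2,HMZZ} describe the substructures of a structure that is already given. The difficulty in constructing one is that, outside the exact case, a morphism between the defects of two conflations does not determine a homotopy class of chain maps. The next result says that a coherent choice of these classes is enough.

\begin{theorem}[Theorem~\ref{criterion}]\label{intro3}
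Let $\DD$ be a weakly idempotent complete additive category, and let $\Ss\subseteq\Mod\DD$ and $\TT\subseteq\Mod\DD^{\rm op}$ be coherent Serre subcategories. Suppose that an additive functor $K\colon\Ss\to\Kb(\DD)$ assigns to each $F$ a pseudo-exact $(n+2)$-term complex with contravariant defect $F$, and sends short exact sequences to triangles. If the covariant defects give a duality $\Ss\to\TT$, then $\DD$ has an $n$-exangulated structure whose conflations are the $(n+2)$-term complexes in the essential image of $K$.
\end{theorem}

The use of a duality between defects is taken from \cite{E1}. The idea of deriving the octahedral axiom from functorial resolutions goes back to Neeman \cite{N} and Amiot \cite{A}; see Lin \cite{Lin} for higher angulations. To apply Theorem~\ref{intro3}, we construct $K$ on modules of finite length by deforming the given meshes. The counterexamples rest on the sign in the rotation of a triangle, which Muro, Schwede and Strickland \cite{MSS} used to exclude triangulated analogues of $\proj(\mathbb{Z}/4)$ at odd primes. We do not prove that our structures are unique, nor that they embed in triangulated categories.

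Section~\ref{sec:prelim} fixes notation and recalls the axioms. Theorem~\ref{intro3} is proved in Section~\ref{sec:criterion}, and Theorems~\ref{intro2} and~\ref{intro1}(1) in Section~\ref{sec:meshes}. The counterexamples occupy Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\DD$ is an essentially small additive category and $n$ is a positive integer.

\subsection{Complexes and their defects}

A \emph{$\DD$-module} is a contravariant additive functor from $\DD$ to abelian groups, and $\Mod\DD$ is the category of $\DD$-modules. We put $P_X=\DD(-,X)$ and $P^X=\DD(X,-)$, for complexes $X$ as well as for objects. Morphisms of $\DD$ act on $\DD$-modules from the right and on $\DD^{\rm op}$-modules from the left. An element $u\in F(C)$ \emph{generates} $F$ if the corresponding morphism $P_C\to F$ is an epimorphism.

A \emph{coherent Serre subcategory} of $\Mod\DD$ is a non-empty full subcategory of finitely presented modules which is closed under extensions, finitely generated submodules, and quotients by finitely generated submodules. It is abelian, and its inclusion in $\Mod\DD$ is exact.

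An \emph{$(n+2)$-term complex} is a complex
\[X=(A=X^0\xrightarrow{d^0}X^1\to\cdots\to X^n\xrightarrow{d^n}X^{n+1}=C)\]
in $\DD$. We call $A$ and $C$ its \emph{left} and \emph{right end}, and we call $X$ \emph{pseudo-exact} if both $P_X$ and $P^X$ are exact at the terms given by $X^1,\ldots,X^n$. The contravariant and covariant \emph{defects} of $X$ are
\[H(X)=\Cok(P_{X^n}\to P_C)\quad\text{and}\quad H'(X)=\Cok(P^{X^1}\to P^A).\]
They are generated by the classes $u_X$ of $1_C$ and $v_X$ of $1_A$. A chain map $f\colon X\to Y$ induces morphisms $H(f)\colon H(X)\to H(Y)$ and $H'(f)\colon H'(Y)\to H'(X)$. These depend only on the class of $f$ in the homotopy category $\Kb(\DD)$, and satisfy
\begin{equation}\label{generators}
H(f)(u_X)=u_Yf^{n+1},\qquad H'(f)(v_Y)=f^0v_X.
\end{equation}

Recall that $\Hom_{\Kb(\DD)}(X,Y[1])$ classifies the degreewise split extensions $0\to Y\to Z\to X\to0$ of complexes.

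\begin{lemma}\label{ext}
Let $X$ and $Y$ be pseudo-exact. In each degreewise split extension $0\to Y\to Z\to X\to0$, the complex $Z$ is pseudo-exact, and both $H$ and $H'$ give short exact sequences. The resulting maps
\[\Ext^1(H'(Y),H'(X))\longleftarrow\Hom_{\Kb(\DD)}(X,Y[1])\longrightarrow\Ext^1(H(X),H(Y))\]
are bijective.
\end{lemma}

\begin{proof}
The first assertion follows from the long exact cohomology sequences. By duality, it remains to treat the right-hand map.

Its source is $\Hom(P_X,P_Y[1])$, computed in the derived category of $\Mod\DD$. There is a triangle $N\to P_Y\to H(Y)[-n-1]\to N[1]$ with $N$ a module in degree $0$. Since $P_X$ is a bounded complex of projectives in non-negative degrees, it has no non-zero morphism to $N[1]$ or $N[2]$. Hence $\Hom(P_X,P_Y[1])\simeq\Hom(P_X,H(Y)[-n])$. The latter group is $\Ext^1(H(X),H(Y))$, because $P_{X^{n-1}}\to P_{X^n}\to P_{X^{n+1}}$ begins a projective resolution of $H(X)$. This isomorphism sends $f$ to the cocycle $P_{X^n}\to P_{Y^{n+1}}\to H(Y)$ given by $f^n$, which represents the induced extension up to sign.
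\end{proof}

\subsection{Extriangulated and $n$-exangulated categories}

Let $\E\colon\DD^{\rm op}\times\DD\to\mathit{Ab}$ be a biadditive functor. For $\delta\in\E(C,A)$, $a\colon A\to A'$ and $c\colon C'\to C$, we write $a\delta$ and $\delta c$ for the induced elements.

\begin{definition}[{\cite[Section 2]{HLN}}]\label{axioms}
Let $\s$ assign to each $\delta\in\E(C,A)$ an equivalence class of $(n+2)$-term complexes with ends $A$ and $C$. Here two complexes are equivalent if there is a homotopy equivalence between them which is the identity on both ends. The members of $\s(\delta)$ are said to \emph{realize} $\delta$. They are called \emph{conflations}, their first differentials \emph{inflations}, and their last differentials \emph{deflations}. The pair $(\E,\s)$ is an \emph{$n$-exangulated structure} if the following conditions and their duals hold.
\begin{enumerate}
\item[(R0)] If $X$ realizes $\delta$, $Y$ realizes $\delta'$ and $a\delta=\delta'c$, then there is a chain map $f\colon X\to Y$ with $f^0=a$ and $f^{n+1}=c$.
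\item[(R1)] If $X$ realizes $\delta\in\E(C,A)$, then $P_{X^0}\to\cdots\to P_{X^{n+1}}\xrightarrow{\delta\circ-}\E(-,A)$ is exact.
\item[(R2)] The complex $A\xrightarrow{1}A\to0\to\cdots\to0$ realizes $0\in\E(0,A)$.
\item[(EA1)] Inflations are closed under composition.
\item[(EA2)] Let $Y$ realize $\rho\in\E(C',A)$, let $c\colon C\to C'$, and let $X$ realize $\rho c$. Then there is a chain map $f\colon X\to Y$ with $f^0=1_A$ and $f^{n+1}=c$ such that $d_X^0\rho$ is realized by
\[M_f=(X^1\to X^2\oplus Y^1\to\cdots\to X^{n+1}\oplus Y^n\to Y^{n+1}).\]
The differentials of $M_f$ are $\bsm-d_X^1\\ f^1\esm$, then $\bsm-d_X^{i+1}&0\\ f^{i+1}&d_Y^i\esm$ for $1\le i<n$, and $\bsm f^{n+1}&d_Y^n\esm$.
\end{enumerate}
\end{definition}

The $1$-exangulated structures are precisely the extriangulated structures \cite[Proposition 4.3]{HLN}. When $\DD$ is $k$-linear, the structure is \emph{$k$-linear} if the two actions of $k$ on $\E$ agree. An object $X$ is \emph{projective} if $\E(X,-)=0$, and \emph{injective} if $\E(-,X)=0$.

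As in \cite[Definition 2.1]{INP}, a non-zero extension $\delta$ is \emph{almost split} if $a\delta=0$ for each non-section $a$ and $\delta c=0$ for each non-retraction $c$. In a Krull--Schmidt category, an \emph{almost split sequence} is a realization of such a $\delta$ whose differentials lie in the radical. For $n=1$ the last requirement is automatic.

\begin{fact}\label{facts}
Let $(\E,\s)$ be an extriangulated structure, and let $A\xrightarrow{x}B\xrightarrow{y}C$ realize $\delta$.
\begin{enumerate}[\rm(1)]
\item \cite[Corollary 3.12]{NP} The sequence $P_A\to P_B\to P_C\to\E(-,A)\to\E(-,B)\to\E(-,C)$ and its covariant counterpart are exact.
\item \cite[Definition 2.12, (ET3)]{NP} If $A'\xrightarrow{x'}B'\xrightarrow{y'}C'$ realizes $\delta'$ and $bx=x'a$, then there is $c$ with $a\delta=\delta'c$ and $cy=y'b$.
\item \cite[Theorem 2.9]{INP} Suppose that $\delta\neq0$, that $\End_\DD(A)$ is local, and that $\delta c=0$ for each non-retraction $c$. Then $x$ is minimal left almost split and $y$ is minimal right almost split. These hypotheses hold when $\delta$ is almost split.
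\item \cite[Proposition 1.20]{LN} If $A'\to0\to C$ realizes $\epsilon$ and $\delta=w\epsilon$, then $A'\xrightarrow{-w}A\xrightarrow{x}B$ realizes $\epsilon y$.
\end{enumerate}
\end{fact}

\section{Exangulated structures from dualities}\label{sec:criterion}

\subsection{Definitions and results}

In this section we assume that $\DD$ is weakly idempotent complete, so that retractions have kernels and sections have cokernels. No base field is needed.

\begin{theorem}\label{criterion}
Let $\Ss\subseteq\Mod\DD$ and $\TT\subseteq\Mod\DD^{\rm op}$ be coherent Serre subcategories. Let $K\colon\Ss\to\Kb(\DD)$, $F\mapsto K_F$, be an additive functor with the following properties.
\begin{enumerate}
\item[\rm(K1)] Each $K_F$ is a pseudo-exact $(n+2)$-term complex, and $H(K_F)\simeq F$ naturally in $F$.
\item[\rm(K2)] For each exact sequence $0\to F'\to F\to F''\to0$ in $\Ss$, its image $K_{F'}\to K_F\to K_{F''}$ can be completed to a triangle.
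\item[\rm(K3)] The functor $F\mapsto F^\dagger:=H'(K_F)$ is a duality from $\Ss$ to $\TT$.
\end{enumerate}
Then $\DD$ has an $n$-exangulated structure whose conflations are the $(n+2)$-term complexes that are homotopy equivalent to some $K_F$. It is $k$-linear if $\DD$ and $K$ are.
\end{theorem}

We identify $H(K_F)$ with $F$, and define $\E$ as the coend
\[\E(C,A)=\int^{F\in\Ss}F^\dagger(A)\otimes_{\mathbb{Z}}F(C).\]
Thus $\E(C,A)$ is generated by symbols $[v,u]_F$, biadditive in $v\in F^\dagger(A)$ and $u\in F(C)$, subject to the relations
\begin{equation}\label{relation}
[\varphi^\dagger(w),u]_F=[w,\varphi(u)]_G\qquad(\varphi\colon F\to G,\ w\in G^\dagger(A)).
\end{equation}
The bifunctor structure is $a[v,u]_Fc=[av,uc]_F$. If $K$ is $k$-linear, taking for $\varphi$ a scalar shows that the two actions of $k$ agree. We call the triple $(F,u,v)$ \emph{reduced} if $u$ generates $F$ and $v$ generates $F^\dagger$.

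\begin{definition}
A \emph{marking} of an $(n+2)$-term complex $X$ is an isomorphism $X\simeq K_F$ in $\Kb(\DD)$ with $F\in\Ss$. It carries $u_X$ and $v_X$ to generators $u$ of $F$ and $v$ of $F^\dagger$. We call $(F,u,v)$ the \emph{triple} and $\delta_X=[v,u]_F$ the \emph{extension} of the marked complex $X$.
\end{definition}

We will let $\s(\delta)$ consist of the complexes that admit a marking with extension $\delta$.

The situation is self-dual. Composing $K$ with a quasi-inverse of $\dagger$ and reading the complexes backwards gives a functor $\TT\to\Kb(\DD^{\rm op})$ satisfying (K1)--(K3). It produces the same groups $\E(C,A)$ and the same marked complexes. It therefore suffices to check one axiom from each dual pair.

\subsection{Proof of Theorem~\ref{criterion}}

For $v\in F^\dagger(A)$, let $\widehat v=[v,-]_F\colon F\to\E(-,A)$.

\begin{lemma}\label{hat}
Let $F\in\Ss$ and $A\in\DD$.
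\begin{enumerate}[\rm(1)]
\item The map $v\mapsto\widehat v$ is a bijection $F^\dagger(A)\to\Hom(F,\E(-,A))$.
\item If $v$ generates $F^\dagger$, then $\widehat v$ is a monomorphism.
\item Each element of $\E(C,A)$ is represented by a reduced triple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (K3), the contravariant functor $G\mapsto G^\dagger(A)$ on the abelian category $\Ss$ is exact. Hence the pairs $(G,w)$ with $w\in G^\dagger(A)$ form a filtered category, and this functor is the colimit over these pairs of the functors $\Hom(-,G)$. Coends commute with colimits, so
\begin{equation}\label{colimit}
\E(-,A)=\varinjlim_{(G,w)}G,
\end{equation}
with structure maps $\widehat w$. As $F$ is finitely presented, $\Hom(F,\E(-,A))=\varinjlim\Hom(F,G)=F^\dagger(A)$.

(2) Let $\iota\colon G\to F$ be the inclusion of a finitely generated submodule of $\Ker\widehat v$. Then $G\in\Ss$, and $\widehat v\iota=0$ gives $\iota^\dagger(v)=0$ by (1). Since $\iota^\dagger$ is an epimorphism, $\iota^\dagger(v)$ generates $G^\dagger$. Thus $G^\dagger=0$ and $G=0$.

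(3) By \eqref{colimit}, each element has the form $[v,u]_F$. Using \eqref{relation}, we replace $F$ by the submodule generated by $u$. The submodule of $F^\dagger$ generated by $v$ belongs to $\TT$, so it is the image of $\varphi^\dagger$ for an epimorphism $\varphi\colon F\to G$ in $\Ss$. Write $v=\varphi^\dagger(w)$. Then $(G,\varphi(u),w)$ is reduced and represents the same element.
\end{proof}

\begin{lemma}\label{marked}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Each reduced triple is the triple of a marked complex.
\item Let $X$ and $Y$ be marked, with triples $(F,u,v)$ and $(G,u',v')$. Let $\varphi\colon F\to G$, $a\colon X^0\to Y^0$ and $c\colon X^{n+1}\to Y^{n+1}$ be morphisms. Then $K(\varphi)$ is represented by a chain map $f\colon X\to Y$ with $f^0=a$ and $f^{n+1}=c$ if and only if
\begin{equation}\label{compatible}
\varphi(u)=u'c\quad\text{and}\quad\varphi^\dagger(v')=av.
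\end{equation}
\item With $X,Y,a,c$ as in {\rm(2)}, a morphism $\varphi$ satisfying \eqref{compatible} exists if and only if $a\delta_X=\delta_Yc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(F,u,v)$ be reduced, with $u\in F(C)$. Put $Y=K_F$ and represent $u$ by $c\colon C\to Y^{n+1}$. Since $u$ generates $F$, the morphism $\bsm d^n&c\esm\colon Y^n\oplus C\to Y^{n+1}$ is a retraction. Let $\bsm p\\ -q\esm\colon Z\to Y^n\oplus C$ be its kernel. As $\bsm d^{n-1}\\ 0\esm$ factors through $Z$, we obtain a complex
\[X=(Y^0\to\cdots\to Y^{n-1}\to Z\xrightarrow{q}C)\]
and a chain map $(1,\ldots,1,p,c)\colon X\to Y$. Up to contractible summands, its cone is the split exact sequence $Z\to Y^n\oplus C\to Y^{n+1}$. So this chain map is a marking, and it carries $u_X$ to $u$. The dual construction changes only the degrees $0$ and $1$, and applied to $X$ it also makes $v_X$ correspond to $v$.

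(2) The condition is necessary by \eqref{generators}. Conversely, assume \eqref{compatible} and let $g$ be any chain map representing $K(\varphi)$. By \eqref{generators}, we have $a-g^0=h^1d_X^0$ and $c-g^{n+1}=d_Y^nh^{n+1}$ for some $h^1\colon X^1\to Y^0$ and $h^{n+1}\colon X^{n+1}\to Y^n$. We obtain $f$ by changing $g$ by the homotopy with these two components.

(3) If $\varphi$ exists, then $a\delta_X=[\varphi^\dagger(v'),u]_F=[v',\varphi(u)]_G=\delta_Yc$. Conversely, assume $a\delta_X=\delta_Yc$. Then $\widehat{av}\colon F\to\E(-,Y^0)$ sends the generator $u$ to $\widehat{v'}(u'c)$. By Lemma~\ref{hat}(2), we have $\widehat{av}=\widehat{v'}\varphi$ for some $\varphi$ with $\varphi(u)=u'c$. Lemma~\ref{hat}(1) now gives $av=\varphi^\dagger(v')$.
\end{proof}

Suppose that $X$ and $Y$ are marked with the same extension. Lemma~\ref{marked}(3), applied to the identities of the ends, gives morphisms $F\to G$ and $G\to F$ which interchange the generators $u$ and $u'$. They are therefore mutually inverse. By Lemma~\ref{marked}(2), they lift to mutually inverse homotopy equivalences that are the identity on both ends. Conversely, such a homotopy equivalence transports a marking without changing its triple.

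Thus $\s(\delta)$ is a single equivalence class, which is non-empty by Lemmas~\ref{hat}(3) and~\ref{marked}(1). Moreover, each of its members can be marked with any reduced triple representing $\delta$. The conflations are the complexes described in the theorem.

\begin{lemma}\label{inflation}
A morphism $x\colon A\to B$ is an inflation if and only if $T_x:=\Cok(P^B\to P^A)$ belongs to $\TT$.
\end{lemma}

\begin{proof}
The condition is necessary by (K3). Conversely, let $T_x\simeq F^\dagger$, and let $v$ correspond to the class of $1_A$. Choose a generator $u$ of $F$ and a marked complex $X$ with triple $(F,u,v)$. The images of $P^{X^1}$ and $P^B$ in $P^A$ coincide, so $x=sd_X^0$ and $d_X^0=tx$ for some $s$ and $t$.

Add to $X$ the contractible complex $B\xrightarrow{1}B$ in degrees $1,2$, and apply the automorphism $\bsm1&-t\\ 0&1\esm\bsm1&0\\ s&1\esm$ of $X^1\oplus B$. This gives a conflation $Y$ with $d_Y^0=\bsm0\\ x\esm$. Let $i$ and $p$ be the inclusion and the projection for the summand $X^1$ of $Y^1$. Since $pd_Y^0=0$, pseudo-exactness gives $r$ with $p=rd_Y^1$. Then $(p,r)$ is a chain map from $Y$ to the complex $X^1\xrightarrow{1}X^1$ in degrees $1,2$, and $(i,d_Y^1i)$ is a section of it. Its kernel is homotopy equivalent to $Y$, so it is a conflation, and its first differential is $x$.
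\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
(R0) follows from Lemma~\ref{marked}(2)(3). For (R1), let $X$ be marked with triple $(F,u,v)$. It is pseudo-exact by (K1), and $\delta_X\circ-$ is the composite of the projection $P_{X^{n+1}}\to H(X)\simeq F$ with the monomorphism $\widehat v$. (R2) holds because a contractible complex can be marked with $F=0$.

(EA1) Let $x\colon A\to B$ and $x'\colon B\to B'$ be inflations, and let $y\colon B\to Z$ be the differential following $x$ in a conflation. Since $P^Z\to P^B\to P^A$ is exact, we have an exact sequence
\[P^Z\to T_{x'}\to T_{x'x}\to T_x\to0.\]
Hence $T_{x'x}\in\TT$, and Lemma~\ref{inflation} applies.

(EA2) Mark $Y$ with a triple $(F,u,v)$ representing $\rho$. Let $\iota\colon F'\to F$ be the submodule generated by $uc$, and $\varphi\colon F\to F''$ its cokernel. Since $\iota^\dagger$ is an epimorphism, $(F',uc,\iota^\dagger(v))$ is a reduced triple. It represents $\rho c$, and we mark $X$ with it. By Lemma~\ref{marked}(2), $K(\iota)$ is represented by a chain map $f\colon X\to Y$ with $f^0=1_A$ and $f^{n+1}=c$.

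The usual cone of $f$ begins with $\bsm-d_X^0\\ 1\esm\colon A\to X^1\oplus A$ in degrees $-1,0$, and agrees with $M_f$ in positive degrees. The map $\bsm1&d_X^0\esm$ in degree $0$, together with identities in positive degrees, is a homotopy equivalence from this cone to $M_f$. Thus $X\xrightarrow{f}Y\xrightarrow{g}M_f$ is part of a triangle, for a chain map $g$ with
\[g^0=d_X^0\quad\text{and}\quad g^{n+1}=1_{C'}.\]
By (K2), there is an isomorphism $M_f\simeq K_{F''}$ under which $g$ represents $K(\varphi)$. For this marking, Lemma~\ref{marked}(2)(3) gives $\delta_{M_f}=d_X^0\delta_Y=d_X^0\rho$, as required.
\end{proof}

\section{Realizing meshes as almost split sequences}\label{sec:meshes}

\subsection{Definitions and results}

In this section, $k$ is a field and $\DD$ is a $k$-linear Krull--Schmidt category. For an indecomposable object $X$, we denote by $S_X$ and $S^X$ the simple tops of $P_X$ and $P^X$. We identify $\End(S_X)$ with the residue division algebra $D_X$ of $\End_\DD(X)$.

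\begin{definition}
A \emph{mesh} is a pseudo-exact $(n+2)$-term complex $M$, with indecomposable ends $A$ and $C$ and with all differentials in the radical, such that $H(M)=S_C$ and $H'(M)=S^A$. It is \emph{degenerate} if $M^1=\cdots=M^n=0$.

A set $\MM$ of meshes is \emph{admissible} if distinct members have non-isomorphic left ends and non-isomorphic right ends, and the ends of each member satisfy $D_A\simeq D_C$ as $k$-algebras.
\end{definition}

The conditions on the defects say that $d^0$ is left almost split and $d^n$ is right almost split. For $n=1$, the non-degenerate meshes are the Auslander--Reiten sequences of \cite{Liu}.

\begin{lemma}\label{nondegenerate}
Let $M$ be a non-degenerate mesh with ends $A$ and $C$. Then $d^0\neq0\neq d^n$, and $P_M$ and $P^M$ begin minimal projective resolutions of $S_C$ and $S^A$. Any set of pairwise non-isomorphic non-degenerate meshes is admissible.
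\end{lemma}

\begin{proof}
If $d^0=0$, then exactness of $P^M$ makes $d^1$ a section. As $d^1$ is radical, $M^1=0$, and repeating the argument shows that $M$ is degenerate. Hence $d^0\neq0$, and the kernel of $P_A\to P_{M^1}$ lies in $\rad P_A$. The kernels of the other differentials of $P_M$ lie in the radical by exactness. This proves the assertion on $P_M$, and the one on $P^M$ is dual.

In particular, $M$ is determined up to isomorphism by either end. Moreover, the algebra of chain maps $M\to M$ surjects onto both $D_A$ and $D_C$. By minimality, both kernels consist of the non-invertible chain maps. Thus $D_A\simeq D_C$.
\end{proof}

Our main result is the following. Separable algebras are finite dimensional by convention. Over a perfect field, every finite dimensional division algebra is separable.

\begin{theorem}\label{main}
Let $\MM$ be an admissible set of meshes such that $D_C$ is a separable $k$-algebra for each right end $C$. Then $\DD$ has a $k$-linear $n$-exangulated structure with the following properties.
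\begin{enumerate}[\rm(1)]
\item The conflations are the $(n+2)$-term complexes in the extension closure of $\MM\cup\{0\}$ in $\Kb(\DD)$.
\item Up to isomorphism, the almost split sequences are the members of $\MM$.
\item An indecomposable object is projective (resp.\ injective) if and only if it is not isomorphic to the right (resp.\ left) end of a member of $\MM$.
\end{enumerate}
\end{theorem}

We first draw two consequences for $n=1$. In both, $D_X$ is assumed to be separable over $k$ for each indecomposable $X$.

\begin{corollary}\label{iff}
A set of pairwise non-isomorphic three-term complexes represents the almost split sequences of a $k$-linear extriangulated structure on $\DD$ if and only if it is an admissible set of meshes. In particular, there is a structure in which all non-degenerate meshes are almost split sequences.
\end{corollary}

\begin{proof}
Almost split sequences are meshes by Fact~\ref{facts}(1)(3). By \cite[Proposition 2.6]{INP}, each of them is determined by either end, and its extension $\delta$ gives an isomorphism $\theta\colon D_C\to D_A$ with $\delta c=\theta(c)\delta$. This isomorphism is $k$-linear. The converse is Theorem~\ref{main}, and the last assertion follows from Lemma~\ref{nondegenerate}.
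\end{proof}

We use the definition of a $\tau$-category in \cite[Definition 7.1]{INP}. All we need is that its $\tau$-sequences are non-degenerate meshes, and that an indecomposable object is $\tau$-projective (resp.\ $\tau$-injective) exactly when no $\tau$-sequence ends (resp.\ starts) at it. Taking for $\MM$ representatives of the $\tau$-sequences, we obtain the following.

\begin{corollary}\label{tau}
If $\DD$ is a $\tau$-category, then it has an extriangulated structure whose almost split sequences are the $\tau$-sequences, whose projective objects are the $\tau$-projective ones, and whose injective objects are the $\tau$-injective ones.\qed
\end{corollary}

\subsection{Functorial resolutions}

From now on, $\MM$ is as in Theorem~\ref{main}, and $M_C$ denotes its member with right end $C$. Let $\DD_r$ be the quotient of $\DD$ by the ideal generated by the indecomposable objects that are not isomorphic to a right end. Define $\DD_\ell$ in the same way from the left ends. Let $\Ss$ be the category of $\DD_r$-modules of finite length, and $\TT$ that of $\DD_\ell^{\rm op}$-modules of finite length. Their simple objects are the defects of the members of $\MM$, and so are finitely presented over $\DD$. Thus $\Ss\subseteq\Mod\DD$ and $\TT\subseteq\Mod\DD^{\rm op}$ are coherent Serre subcategories.

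For a $k$-algebra $D$, a \emph{$D$-object} is an object $L$ with a $k$-algebra homomorphism $D\to\End(L)$. We use two standard properties of a separable algebra $D$; see \cite[Chapters 10 and 11]{P}.
\begin{enumerate}
\item[(S1)] Homomorphisms from $D$ lift along surjections of $k$-algebras with square-zero kernel.
\item[(S2)] If $L$ is a $D$-object of $\DD$, then $P_L$ is projective among the $D$-objects of $\Mod\DD$. Indeed, a separability idempotent splits $D\otimes_kP_L\to P_L$.
\end{enumerate}

The algebra $D_C$ need not embed in $\End_\DD(C)$. Our first step is to make it act on a complex homotopy equivalent to the mesh.

\begin{lemma}\label{equivariant}
For each right end $C$, there is an $(n+2)$-term complex $L_C$ of $D_C$-objects, with equivariant differentials, such that $L_C\simeq M_C$ in $\Kb(\DD)$ and $H(L_C)\simeq S_C$ as $D_C$-objects.
\end{lemma}

\begin{proof}
Put $D=D_C$ and $M=M_C$, and let $A$ be the left end of $M$. If $M$ is degenerate, then $\End_\DD(C)=D$ and $\End_\DD(A)=D_A\simeq D$, so we can take $L_C=M$. Assume that $M$ is non-degenerate.

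Put $Z^{n+2}=S_C$. For $i=n+1,\ldots,1$ in turn, choose an epimorphism $P_{Y^i}\to Z^{i+1}$ and put $L^i=D\otimes_kY^i$. Let $Z^i$ be the kernel of the induced equivariant epimorphism $P_{L^i}\to Z^{i+1}$. Each $Z^i$ is finitely generated, by Schanuel's lemma and comparison with $P_M$. Finally, let $p\colon P_{L^0}\to Z^1$ be a projective cover. By Lemma~\ref{nondegenerate} and the minimality of $p$, the resulting complex $L$ is the direct sum of $M$ and a contractible complex. In particular, $A$ is a summand of $L^0$ and
\[N:=\Ker p=\Ker(P_A\to P_{M^1})\subsetneq P_A.\]

It remains to let $D$ act on $L^0$. The subalgebra of $\End(P_{L^0})$ preserving $N$ surjects onto $\End(Z^1)$, with kernel $I=\Hom(P_{L^0},N)$. The restriction of $\gamma\in I$ to $P_A$ is a non-invertible endomorphism of $P_A$. It factors through the left almost split morphism $d_M^0$, so $\gamma(N)=0$. Hence $I^2=0$. By (S1), the action of $D$ on $Z^1$ lifts to $L^0$.
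\end{proof}

\begin{proposition}\label{functor}
There is a $k$-linear functor $K$ from $\Ss$ to the category of pseudo-exact $(n+2)$-term complexes and chain maps with the following properties.
\begin{enumerate}[\rm(1)]
\item It sends short exact sequences to degreewise split extensions.
\item $H(K_F)\simeq F$ naturally in $F$.
\item $K_{S_C}=L_C$ for each right end $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a right end $C$ and $m\ge1$, put $R_m^C=(\DD_r/\rad^m\DD_r)(-,C)$. For $j\ge1$, the $j$-th radical layer of $\DD_r(-,C)$ is a quotient of the $(j-1)$-st layer of $\DD_r(-,M_C^n)$. By induction, all layers have finite length, so $R_m^C\in\Ss$. We have $R_1^C=S_C$, and $\Hom(R_m^C,F)=F(C)$ whenever $F\in\Ss$ has length at most $m$.

The homomorphisms $\End(R_{m+1}^C)\to\End(R_m^C)$ are surjective with square-zero kernel. By (S1), we can make the $R_m^C$ into $D_C$-objects so that the projections are equivariant and the action on $S_C$ is the canonical one. Then $F(C)$ is a finite dimensional right $D_C$-vector space, naturally in $F\in\Ss$. We define
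\[K_F^i=\bigoplus_CF(C)\otimes_{D_C}L_C^i\qquad(0\le i\le n+1).\]
Only finitely many summands are non-zero. Each $K^i\colon\Ss\to\DD$ is a $k$-linear functor which sends short exact sequences to split ones, and $K_{S_C}^i=L_C^i$ as $D_C$-objects.

We construct the differentials by descending induction on $i=n+1,\ldots,0$, starting from the functor $Z^{n+2}(F)=F$. Suppose that we have a $k$-linear exact functor $Z^{i+1}\colon\Ss\to\Mod\DD$. For $i\le n$, suppose also that $Z^{i+1}(F)\subseteq P_{K_F^{i+1}}$, and that $Z^{i+1}(S_C)$ is the image of $P_{L_C^i}\to P_{L_C^{i+1}}$.

Let $\zeta_1\colon P_{L_C^i}\to Z^{i+1}(S_C)$ be the equivariant epimorphism given by this differential, or by the augmentation if $i=n+1$. By (S2) and the exactness of $Z^{i+1}$, it lifts to a compatible sequence of equivariant morphisms
\[\zeta_m\colon P_{L_C^i}\to Z^{i+1}(R_m^C).\]
View $u\in F(C)$ as a morphism $R_m^C\to F$ with $m$ large, and send $u\otimes l$ to $Z^{i+1}(u)(\zeta_m(l))$. This is independent of $m$, balanced over $D_C$ and natural in $F$. Summing over $C$, we get a natural morphism
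\[\partial^i_F\colon P_{K_F^i}\to Z^{i+1}(F),\]
which equals $\zeta_1$ for $F=S_C$. Both sides are exact in $F$, so $\partial_F^i$ is an epimorphism by induction on the length of $F$. By the snake lemma, $Z^i:=\Ker\partial^i$ is again exact. For $i\ge1$ its value on $S_C$ is the required one, because $L_C$ is pseudo-exact with defect $S_C$. This completes the induction.

By Yoneda's lemma, $\partial^0,\ldots,\partial^n$ make $K_F$ a complex, and $\partial^{n+1}$ gives $H(K_F)\simeq F$. Properties (1) and (3) hold by construction. Each $K_F$ is an iterated degreewise split extension of complexes $L_C$, so it is pseudo-exact by Lemma~\ref{ext}.
\end{proof}

The construction of $K$ is one-sided. Nevertheless, the covariant defects behave equally well.

\begin{proposition}\label{duality}
The functor $F\mapsto F^\dagger=H'(K_F)$ is a duality from $\Ss$ to $\TT$. The essential image of $K$ in $\Kb(\DD)$ is the extension closure of $\MM\cup\{0\}$.
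\end{proposition}

\begin{proof}
By Lemma~\ref{ext}, $\dagger$ is exact. It sends $S_C$ to $S^A$, where $A$ is the left end of $M_C$. Hence it takes values in $\TT$ and is bijective on isomorphism classes of simple objects.

For $F,G\in\Ss$, applying first $K$ and then $H$ to an extension gives maps
\[\Ext^1(F,G)\to\Hom_{\Kb(\DD)}(K_F,K_G[1])\to\Ext^1(F,G)\]
whose composite is the identity. The second map is bijective by Lemma~\ref{ext}, so the first is bijective too. Thus the essential image of $K$ is closed under extensions. Since $K_F$ is an iterated extension of members of $\MM$, the last assertion follows. Using Lemma~\ref{ext} for $H'$, we also see that $\dagger$ induces a bijection
\begin{equation}\label{extbij}
\Ext^1(F,G)\simeq\Ext^1(G^\dagger,F^\dagger).
\end{equation}

The map $\End(S_C)\to\End(S^A)$ is an anti-homomorphism of division algebras over $k$. It is bijective because $\dim_kD_C=\dim_kD_A<\infty$. So $\Hom(F,G)\to\Hom(G^\dagger,F^\dagger)$ is bijective when $F$ and $G$ are simple. The five lemma and \eqref{extbij} extend this to all $F$ and $G$, by induction on their lengths. Finally, \eqref{extbij} shows that the essential image of $\dagger$ is closed under extensions. It contains all simple objects of $\TT$, so it equals $\TT$.
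\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{functor} and~\ref{duality}, the functor $K$ satisfies (K1)--(K3). Theorem~\ref{criterion} gives a $k$-linear $n$-exangulated structure, and (1) follows from Proposition~\ref{duality}.

(2) Let $\delta\in\E(C,A)$ be non-zero, and represent it by a reduced triple $(F,u,v)$. By Lemma~\ref{hat}(2), we have $\delta c=0$ if and only if $uc=0$. Hence all non-retractions $c$ satisfy $\delta c=0$ if and only if $C$ is indecomposable and $F$ is simple. Together with the dual statement, this shows that $\delta$ is almost split if and only if $A$ and $C$ are indecomposable and $F$ is simple.

Therefore $M_C$, marked by an isomorphism $M_C\simeq K_{S_C}$, is an almost split sequence. Conversely, each almost split sequence is homotopy equivalent to some $M_C$. Both complexes have radical differentials, so they are isomorphic.

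(3) A right end is not projective, by (2). Any other indecomposable object $X$ satisfies $F(X)=0$ for all $F\in\Ss$, so $\E(X,-)=0$. The argument for injective objects is dual.
\end{proof}

In an additive category, the Auslander--Reiten translation is defined only on objects. The duality constructed above makes it functorial.

\begin{corollary}\label{functorial}
In the setting of Theorem~\ref{main}, for each $m\ge1$ there is a $k$-linear equivalence
\[\DD_r/\rad^m\DD_r\simeq\DD_\ell/\rad^m\DD_\ell\]
which sends the right end of each member of $\MM$ to its left end.
\end{corollary}

\begin{proof}
Composing $\dagger$ with the $k$-dual gives an equivalence from $\Ss$ to the category of $\DD_\ell$-modules of finite length. It preserves Loewy lengths and sends $S_C$ to $S_A$, where $A$ is the left end of $M_C$. The image $Q$ of $R_m^C$ is therefore a projective cover of $S_A$ among the modules of finite length over $\DD_\ell/\rad^m\DD_\ell$.

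Put $P=(\DD_\ell/\rad^m\DD_\ell)(-,A)$. There is an epimorphism $P\to Q$, and each quotient of $P$ of finite length is a quotient of $Q$. If the kernel of $P\to Q$ were non-zero, it would have a maximal submodule, because the radical is nilpotent. This would give a quotient of $P$ of finite length that is longer than $Q$. Hence $Q\simeq P$, and the assertion follows from Yoneda's lemma.
\end{proof}

\section{Counterexamples from local rings}\label{sec:counter}

In this section $n=1$. Let $R$ be a local ring whose maximal ideal $\mathfrak m$ is generated by a central element $\pi\neq0$ with $\pi^2=0$. The only indecomposable object of $\proj R$ is $R$. We identify its endomorphism ring with $R$. The morphism $\pi\colon R\to R$ is minimal left and right almost split, and it is its own weak kernel and weak cokernel. Thus $\proj R$ is a $\tau$-category with the $\tau$-sequence
\begin{equation}\label{pipi}
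R\xrightarrow{\pi}R\xrightarrow{\pi}R,
\end{equation}
and it has no non-zero $\tau$-projective or $\tau$-injective object.

\begin{theorem}\label{local}
Assume that $2$ is invertible in $R$. If $\proj R$ has an extriangulated structure with $\E\neq0$, then $R\simeq(R/\mathfrak m)[t]/(t^2)$.
\end{theorem}

\begin{proof}
Consider the non-zero $R$-bimodule $E=\E(R,R)$. Since $\pi$ is nilpotent, there is $0\neq\delta\in E$ with $\delta\mathfrak m=0$. Then $\delta c=0$ for each non-retraction $c$. By Fact~\ref{facts}(3), $\delta$ is realized by $R\xrightarrow{\pi a}R\xrightarrow{\pi}R$ for a unit $a$. After replacing $\delta$ by $a\delta$, we may assume that \eqref{pipi} realizes $\delta$; see \cite[Proposition 3.7]{NP}.

By Fact~\ref{facts}(1), left multiplication by $\pi$ kills $\delta$ and gives an exact sequence $E\to E\to E$. Hence $\delta=\pi\epsilon$ for some $\epsilon\in E$. Let $R\xrightarrow{x}B\xrightarrow{y}R$ realize $\epsilon$. Each non-zero left ideal of $R$ contains $\pi$, so $a\epsilon\neq0$ for all non-zero $a\in R$. As $x\epsilon=0$, this forces $x=0$, and so $y$ is a section. It is not a retraction, because $\epsilon\neq0$. Therefore $B=0$.

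By Fact~\ref{facts}(1) again, both $a\mapsto a\epsilon$ and $c\mapsto\epsilon c$ are bijections $R\to E$. So there is a ring automorphism $\phi$ of $R$ with
\[\epsilon c=\phi(c)\epsilon\qquad(c\in R).\]

Apply Fact~\ref{facts}(2) to two copies of \eqref{pipi}, with $a=b=c$. We obtain $c'$ with $c\delta=\delta c'$ and $c'\pi=\pi c$. Then $c'-c\in\mathfrak m$, so $c\delta=\delta c$. This reads $\pi c\epsilon=\pi\phi(c)\epsilon$. Hence $\phi$ induces the identity on $R/\mathfrak m$.

By Fact~\ref{facts}(4), the complex $R\xrightarrow{-\pi}R\xrightarrow{\pi}R$ realizes $\epsilon\pi$. Compare it with \eqref{pipi} by Fact~\ref{facts}(2), taking $a=-1$ and $b=1$. We obtain $c\in1+\mathfrak m$ with $-\epsilon\pi=\delta c=\pi\epsilon$. Hence $\phi(\pi)=-\pi$, and $\phi$ acts as $-1$ on $\mathfrak m$.

It follows that $(\phi+1)(\phi-1)=0$. Since $2$ is invertible, $R=R^\phi\oplus\mathfrak m$, where the fixed ring $R^\phi$ is isomorphic to $R/\mathfrak m$. Thus $R=R^\phi\oplus R^\phi\pi$ has the asserted form.
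\end{proof}

\begin{example}\label{examples}
For each of the following rings $R$, the only extriangulated structure on $\proj R$ is the split one, in which every object is projective. So \cite[Problem 8.7]{INP} has a negative answer for the $\tau$-category $\proj R$.
\begin{enumerate}[\rm(1)]
\item Let $R=\mathbb{Z}/p^2$ for an odd prime $p$. It is not isomorphic to $\mathbb{F}_p[t]/(t^2)$.
\item Let $F$ be a field of characteristic different from $2$, and $L=F(x,y)$ the rational function field. Put $R=L\oplus L\pi$, with multiplication
\[(f+g\pi)(f'+g'\pi)=ff'+\Bigl(fg'+gf'+\frac{\partial f}{\partial x}\frac{\partial f'}{\partial y}\Bigr)\pi.\]
This is associative, because the cup product of two derivations is a Hochschild $2$-cocycle. The commutator of $x$ and $y$ in $R$ is $\pi$, so $R\not\simeq L[t]/(t^2)$.
\end{enumerate}
For $F=\mathbb{C}$, (2) is a $\tau$-category over a perfect field whose residue field is infinite dimensional. For $F=\mathbb{F}_p$ with $p$ odd, the ring $R$ is an algebra of dimension $2p^2$ over the imperfect field $\mathbb{F}_p(x^p,y^p)$, so $\proj R$ is Hom-finite. Together with (1), this shows that the base field, its perfectness, and the finiteness of the residue algebras are all needed in Theorem~\ref{intro1}(1).
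\end{example}

\begin{thebibliography}{HMZZ}
\bibitem[A]{A} C. Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France 135 (2007), 435--474.
\bibitem[E1]{E1} H. Enomoto, \emph{Classifications of exact structures and Cohen--Macaulay-finite algebras}, Adv. Math. 335 (2018), 838--877.
\bibitem[E2]{E2} H. Enomoto, \emph{Classifying substructures of extriangulated categories via Serre subcategories}, arXiv:2005.13381.
\bibitem[H]{H} N. Hanihara, \emph{Auslander correspondence for triangulated categories}, Algebra Number Theory 14 (2020), 2037--2058.
\bibitem[HLN]{HLN} M. Herschend, Y. Liu, H. Nakaoka, \emph{$n$-exangulated categories (I): Definitions and fundamental properties}, J. Algebra 570 (2021), 531--586; arXiv:1709.06689.
\bibitem[HMZZ]{HMZZ} J. Hu, Y. Ma, D. Zhang, P. Zhou, \emph{Higher Auslander's defect and classifying substructures of $n$-exangulated categories}, arXiv:2109.00196.
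\bibitem[I]{I} O. Iyama, \emph{$\tau$-categories I: Ladders}, Algebr. Represent. Theory 8 (2005), 297--321.
\bibitem[INP]{INP} O. Iyama, H. Nakaoka, Y. Palu, \emph{Auslander--Reiten theory in extriangulated categories}, Trans. Amer. Math. Soc. Ser. B 11 (2024), 248--305.
\bibitem[Lin]{Lin} Z. Lin, \emph{A general construction of $n$-angulated categories using periodic injective resolutions}, J. Pure Appl. Algebra 223 (2019), 3129--3149.
\bibitem[Liu]{Liu} S. Liu, \emph{Auslander--Reiten theory in a Krull--Schmidt category}, S\~ao Paulo J. Math. Sci. 4 (2010), 425--472.
\bibitem[LN]{LN} Y. Liu, H. Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra 528 (2019), 96--149.
\bibitem[MSS]{MSS} F. Muro, S. Schwede, N. Strickland, \emph{Triangulated categories without models}, Invent. Math. 170 (2007), 231--241.
\bibitem[NP]{NP} H. Nakaoka, Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.
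\bibitem[N]{N} A. Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra 139 (1991), 221--255.
\bibitem[P]{P} R. S. Pierce, \emph{Associative algebras}, Graduate Texts in Mathematics 88, Springer, 1982.
\end{thebibliography}

\end{document}
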